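# Sharp conditions for the average decay of the Fourier transform of a Lipschitz domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Sobolev classes of Lipschitz domains $B\subset\mathbb R^d$ for which
$$\Big(\int_{S^{d-1}}|\widehat\chi_B(R\omega)|^2d\omega\Big)^{1/2}\lesssim R^{-\frac{d+1}2}.\tag{$*$}$$
Brandolini, Hofmann and Iosevich proved $(*)$ for convex and for $C^{3/2}$ domains, and Iosevich, Merlo and Mourgoglou proved it for $C^{5/4}$ domains. We show that $(*)$ holds for all Lipschitz domains with normal in $W^{s,p}$ if and only if $s\ge\frac14$ and $sp\ge1$. In the plane the second condition is $sp\geq\frac12$. The normal need not be continuous, and the Lipschitz constant is arbitrary. For $C^1$ domains we find the optimal decay exponent for all $s$ and $p$, with no Dini condition.

## Introduction

Let $B$ be a bounded open subset of $\mathbb R^d$, $d\geq2$, and let $\widehat\chi_B(\xi)=\int_Be^{-ix\cdot\xi}dx$. For a ball this function decays like $|\xi|^{-(d+1)/2}$. A flat face destroys such decay in its normal direction, but one may still ask whether
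$$E_B(R):=\int_{S^{d-1}}|\widehat\chi_B(R\omega)|^2d\omega\lesssim R^{-d-1},\qquad R\ge2.\tag{0.1}$$
Here $\lesssim$ denotes an inequality up to a constant independent of $R$. No domain of finite perimeter has a better exponent; see [IMM26].

Varchenko [Var83] obtained (0.1) for sufficiently smooth boundaries, and Podkorytov [Pod91] for planar convex sets. Brandolini, Hofmann and Iosevich [BHI03] proved it in every dimension for convex sets and for $C^{3/2}$ boundaries.

The strongest results we know of are those of Iosevich, Merlo and Mourgoglou [IMM26], who showed that the Hölder threshold is $C^{5/4}$. They also considered $C^1$ domains with normal in $W^{s,p}$. Put
$$\gamma=s\min\{p,2\}\quad(d\ge3),\qquad \gamma=s\min\{3p/2,2\}\quad(d=2).$$
Assuming that the normal is Dini continuous, they proved
$$E_B(R)\lesssim R^{-d-1}+R^{-d-\frac12-\gamma}.\tag{0.2}$$
For all $0<s<1$ and $p\geq1$ they constructed a domain of this kind with
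$$\limsup_{R\to\infty}\frac{\log E_B(R)}{\log R}\ge-d-\min\{1,\tfrac12+\gamma\}.\tag{0.3}$$
For $d\geq3$ and without the Dini condition, they obtained (0.2) when $sp>d-2$. Their second term loses a logarithm when $sp=d-2$ and a power when $sp<d-2$.

We show that the exponent in (0.2) is correct for all $C^1$ domains with normal in $W^{s,p}$. We then drop the continuity of the normal and find exactly when (0.1) holds, including all endpoints. The answer differs from the one for $C^1$ domains. A Lipschitz boundary may contain a staircase, many of whose faces are perpendicular to one line, and their contributions add coherently.

Two ideas drive the proof. The first is a recursion over scales for an oscillatory operator studied in [IMM26], which makes the Dini condition unnecessary. The second is geometric. Suppose that a surface is nearly flat at scale $r$ around each point of a set, with normal close to $e$. Then the part of that set in a thin slab perpendicular to $e$ lies on a single graph of small slope, however the surface behaves at larger scales.

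### Lattice points in a randomly placed domain

We record one consequence. Parseval's identity, used as in [Ke48], gives
$$\int_{SO(d)}\int_{[0,1]^d}\big|\#\big(\mathbb Z^d\cap(t\rho B+x)\big)-t^d|B|\big|^2dx\,d\rho=c_d\,t^{2d}\sum_{k\in\mathbb Z^d\setminus0}E_B(t|k|).$$
So the mean square discrepancy is $O(t^{d-1})$ for every domain to which the positive part of Theorem 1.1 applies.

## Section 1: Average decay for rough boundaries

Throughout, $0<s<1$ and $1\le p<\infty$. A bounded Lipschitz domain is *of class $W^{1+s,p}$* if its boundary is covered by finitely many rotated charts in which $B=\{x_d<A(x')\}$, the function $A$ is Lipschitz, and
$$\iint\frac{|\nabla A(y)-\nabla A(y')|^p}{|y-y'|^{d-1+sp}}\,dy\,dy'<\infty .$$
Equivalently, the unit normal $n$ belongs to $W^{s,p}(\partial B)$, so the choice of charts does not matter.

**Theorem 1.1.** *The estimate (0.1) holds for every bounded Lipschitz domain of class $W^{1+s,p}$ in $\mathbb R^d$ if and only if*
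$$s\ge\tfrac14\qquad\text{and}\qquad sp\ge\begin{cases}1,&d\ge3,\\ \frac12,&d=2.\end{cases}$$

**Theorem 1.2.** *Let $d\ge3$ and let $B$ be a bounded $C^1$ domain. Then $E_B(R)\lesssim R^{-d-\frac12+\varepsilon}$ for every $\varepsilon>0$. If $B$ is also of class $W^{1+s,p}$, then*
$$E_B(R)\lesssim R^{-d-1}+R^{-d-\frac12-\gamma+\varepsilon}.\tag{1.1}$$
*One may take $\varepsilon=0$ in (1.1) if $p>2$ or $\gamma>\frac12$.*

By (0.3), the exponents in Theorem 1.2 are optimal. Theorem 1.1 follows from the next result, together with (0.3) and $\gamma\le2s$ for the necessity of $s\geq\frac14$. Put $\mu=\min\{sp,\frac12\}$ and
$$\kappa=1-sp\quad(d\ge3),\qquad\kappa=\frac{1-2\mu}{2-\mu}\quad(d=2).$$

**Theorem 1.3.** *Every bounded Lipschitz domain of class $W^{1+s,p}$ satisfies*
$$R^{d+1}E_B(R)\lesssim1+R^{\frac12-2s}+R^\kappa.\tag{1.2}$$
*If $\kappa>0$, there is such a domain with*
$$\limsup_{R\to\infty}\frac{\log(R^{d+1}E_B(R))}{\log R}\ge\begin{cases}\kappa/2,&d\ge3,\\ \kappa,&d=2.\end{cases}\tag{1.3}$$

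Thus the exponent in (1.2) is always optimal in the plane. For $d\ge3$ it is optimal when $\kappa\le\max\{0,\frac12-2s\}$.

Two questions are not settled here. We do not find the exact Lipschitz exponent in the remaining range for $d\geq3$. We also do not know whether $\varepsilon$ can be removed from (1.1) when $p\le2$ and $sp\le\frac12$.

## Proof of Theorem 1.2 and of the upper bound in Theorem 1.3

We prove the two results together. By a *wave of frequency $\lambda\geq1$* we mean a function
$$u(x)=\lambda^{\frac{d-1}2}\int_{S^{d-1}}e^{-i\lambda x\cdot\omega}f(\omega)\,d\omega,\qquad\|f\|_2\le1.$$
Its *directions* are the points of the support of $f$.

### Reduction to two integrals

The divergence theorem gives $|\xi||\widehat\chi_B(\xi)|=|\widehat{n\,d\sigma}(\xi)|$. By duality and a partition of unity, $(R^{d+1}E_B(R))^{1/2}$ is bounded by a finite sum of terms
$$\sup_u\Big|\int u(X(y))\,\psi(y)\,(-a(y),1)\,dy\Big|.\tag{2.1}$$
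Here $u$ is a wave of frequency $R$, $X(y)=(y,A(y))$, $a=\nabla A$, and $\psi$ is Lipschitz and supported in a ball $U$. After cutting off, we may assume that $A$ is defined on $\mathbb R^{d-1}$, is supported in the unit ball, and satisfies $|a|\le L$. If $B$ is $C^1$, we can choose the charts so that $L$ is as small as we please.

Let $\beta_t(y)$ be the average of $|a(y+h)-a(y)|$ over $|h|\le t$. For a domain of class $W^{1+s,p}$, Jensen's inequality and Fubini's theorem give
$$\|\beta_t\|_p\lesssim t^s,\qquad\sum_{i\in\mathbb Z}2^{isp}\|\beta_{2^{-i}}\|_p^p<\infty.\tag{2.2}$$
Put $\beta=\beta_{1/R}+1/R$, and let $b$ be a mollification of $a$ at scale $1/R$. Then $|a-b|+R^{-1}|\nabla b|\lesssim\beta$.

Fix $\delta\in(0,\frac1{100})$, small in terms of $d$ and $L$. For $|a_0|\le L$ define
$$e=\frac{(-a_0,1)}{\sqrt{1+|a_0|^2}},\qquad\Omega=\{\omega:\min_\pm|\omega\pm e|\le\tfrac1{10}\},\qquad G=\{y\in U:|a(y)-a_0|\le2\delta\}.$$
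Following [BHI03], we call the directions in $\Omega$ singular. Set
$$I=\sup\int_G|u(X)|\,dy,\qquad II=\sup\int_U|u(X)|\,\beta\,dy.$$
The first supremum is over $a_0$ and the waves with directions in $\Omega$. The second is over all waves of frequency $R$. We claim that (2.1) is $O(I+II)$.

Replacing $a$ by $b$ in (2.1) costs $O(II)$. By a partition of unity in the values of $b$, it remains to treat an amplitude $g=\psi\,\phi(b)(-b,1)$, where $\phi$ is smooth and supported within $\delta$ of some $a_0$. Note that $|\nabla g|\lesssim R\beta$.

If $g(y)\ne0$ and $y\notin G$, then $\beta(y)\gtrsim|a(y)-b(y)|\ge\delta$. Hence the singular directions contribute $O(I+II)$.

For the other directions $\omega=(\omega',\omega_d)$, the vector $V=\omega'+\omega_db$ is bounded away from zero on the support of $g$. We integrate by parts with this mollified gradient of the phase, as in [IMM26]. For each component of $g$,
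$$\int e^{-iR\omega\cdot X}g\,dy=-\int e^{-iR\omega\cdot X}\Big[\frac iR\operatorname{div}\frac{gV}{|V|^2}+g\,\frac{\omega_dV\cdot(a-b)}{|V|^2}\Big]dy.$$
The bracket and all its $\omega$-derivatives are $O(\beta(y))$ on a fixed neighborhood of $S^{d-1}\setminus\Omega$ in $\mathbb R^d$. On $S^{d-1}\setminus\Omega$ it therefore equals $\sum_{l\in\mathbb Z^d}g_l(y)e^{il\cdot\omega}$, with $|g_l|\lesssim(1+|l|)^{-d-1}\beta\chi_U$. Absorbing $e^{il\cdot\omega}$ into $f$, we see that these directions contribute $O(II)$. This proves the claim.

### Decomposition of the boundary

Assume (2.2). We sort the boundary points by the scale below which the boundary is regular, in the manner of [CZ61]. For $j\ge0$ let
$$H_j=\{y:\ \beta_{2^{-i}}(y)\le\delta L\,2^{-s(i-j)/2}\text{ for all }i\ge j\}.$$
These sets increase with $j$. Chebyshev's inequality gives $|H_j^c|\lesssim\sum_{i\ge j}2^{sp(i-j)/2}\|\beta_{2^{-i}}\|_p^p$, so
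$$\sum_{j\ge0}2^{jsp}|H_j^c|<\infty.\tag{2.3}$$

For $|y'-y|\le t$, Morrey's inequality with exponent $d$ gives
$$|A(y')-A(y)-a(y)\cdot(y'-y)|\le C_d\,t\,\big(L^{d-1}\beta_t(y)\big)^{1/d}.$$
Put $\alpha=s/(2d)$. For $y\in H_j$ and $|y'-y|\le2^{-j}$ it follows that
$$|A(y')-A(y)-a(y)\cdot(y'-y)|\le C_d\,\delta^{1/d}L\,|y'-y|\,(2^j|y'-y|)^\alpha.\tag{2.4}$$
Also $|a(y)-a(y')|\le C_d(\beta_t(y)+\beta_t(y'))$ when $|y-y'|\le t$.

We use the Whitney–Glaeser extension theorem ([Gl58]; see also [St70], Chapter VI). Let $\varpi$ be a concave modulus of continuity. Suppose that on some set
$$|a(y)-a(y')|\le\varpi(|y-y'|),\qquad|A(y')-A(y)-a(y)\cdot(y'-y)|\le|y-y'|\,\varpi(|y-y'|).$$
Then $(A,a)$ extends from that set to a $C^1$ function and its gradient, and the gradient has modulus $C_d\varpi$.

Applying this on $H_j$, we obtain $A_j\in C^1(\mathbb R^{d-1})$ with
$$A_j=A\text{ on }H_j,\qquad|\nabla A_j|\le C_dL,\qquad\operatorname{osc}_{A_j}(t)\le C_dL\min\{1,(2^jt)^\alpha\},\tag{2.5}$$
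where $\operatorname{osc}_F(t)=\sup_{|y-y'|\le t}|\nabla F(y)-\nabla F(y')|$.

### Singular directions

The following lemma is the secant argument of [BHI03], with the dependence on the angle recorded.

**Lemma 2.1.** *Let $S\subset\mathbb R^{d-1}$, $\Theta\subset S^{d-1}$ and $0<\theta<1$. Suppose that whenever $y,y'\in S$ and $|y-y'|>1/\lambda$, both unit vectors parallel to $X(y)-X(y')$ are at distance at least $\theta$ from $\Theta$. Then $\int_S|u(X)|^2dy\lesssim\theta^{-2d}$ for every wave of frequency $\lambda$ with directions in $\Theta$.*

*Proof.* Take a smooth $\vartheta\ge\chi_\Theta$, supported within $\theta/2$ of $\Theta$, whose derivatives of order $k$ are $O(\theta^{-k})$. By the $TT^*$ method it suffices to bound the operator on $L^2(S)$ with kernel
$$\lambda^{d-1}\int e^{-i\lambda(X(y)-X(y'))\cdot\omega}\vartheta(\omega)\,d\omega.$$
Integration by parts on the sphere bounds this kernel by $C\lambda^{d-1}(1+\theta^2\lambda|y-y'|)^{-d}$. Schur's test finishes the proof. ∎

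Call a set $S$ *flat* if
$$|(X(y)-X(y'))\cdot e|\le\tfrac15|y-y'|\qquad\text{whenever }y,y'\in S,\ |y-y'|>1/R.$$
For waves of frequency $R$ with directions in $\Omega$, the lemma gives
$$\int_S|u(X)|^2dy\lesssim1\qquad\text{if }S\text{ is flat}.\tag{2.6}$$
If $L\le\frac1{10}$, then $U$ is flat. Hence $I\lesssim1$ for $C^1$ domains.

In the Lipschitz case, let $j(y)$ be the least $j$ with $y\in H_j$, and put $r(y)=\max\{2^{-j(y)},1/R\}$. For $h\in\mathbb R$ let
$$G^h=\{y\in G:\ |X(y)\cdot e-h|\le r(y)/10\}.$$
Each $G^h$ is flat. Indeed, take $y,y'\in G^h$ with $r(y)\ge r(y')$ and $|y-y'|>1/R$.

- If $|y-y'|>r(y)$, the required inequality follows from the definition of $G^h$.
- Otherwise $r(y)=2^{-j(y)}$. Then (2.4) bounds the left side by $(2\delta+C_d\delta^{1/d}L)|y-y'|$, which suffices for small $\delta$.

The set $G^h$ is empty unless $h$ lies in a bounded interval. Integrating (2.6) in $h$ gives
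$$\int_G|u(X)|^2\,r(y)\,dy\lesssim1 .$$
By the Cauchy–Schwarz inequality and (2.3),
$$I^2\lesssim\int_U\frac{dy}{r(y)}\lesssim1+\sum_{1\le2^j\le R}2^j|H_j^c|\lesssim1+R^{1-sp}.\tag{2.7}$$

### Non-singular directions

Let $d\ge3$. Let $\mathcal V_\lambda$ be the space of $v\in L^2(\mathbb R^d)$ with spectrum in $\{||\xi|-\lambda|\le C_0\}$. The constant $C_0$ will be enlarged finitely many times, and implicit constants may depend on it. Let $D(A,\lambda)$ be the best constant in
$$\int_{\mathbb R^{d-1}}|v(y,A(y))|^2dy\le D(A,\lambda)\|v\|_2^2,\qquad v\in\mathcal V_\lambda.$$
Bernstein's inequality on vertical lines gives $D(A,\lambda)\lesssim\lambda$ for every $A$.

Fix a Schwartz function $\eta$ with compact spectrum and with $|\eta|\ge1$ on a large ball. If $u$ is a wave of frequency $R$, then $\eta u\in\mathcal V_R$, and $\|\eta u\|_2\lesssim1$ by Plancherel's theorem and Schur's test. So $D(A,R)$ also controls waves on the part of the graph over $U$.

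We need two trace estimates, which are proved in the next section. For smooth hypersurfaces the bound $\lambda^{1/2}$ is classical; see [BGT07]. Under the Dini condition it is in [IMM26].

**Proposition 2.2.** *There are $\delta_0>0$ and $C$, depending only on $d$, with the following property. If $A\in C^1$ and $|\nabla A|\le\delta_0$, then*
$$D(A,\lambda)\lesssim\lambda^{1/2}\mathcal K_A(\lambda),\qquad\mathcal K_A(\lambda):=\exp\Big(C\sum_{1\le2^j\le\lambda}\operatorname{osc}_A(2^{-j})\Big).$$

**Proposition 2.3.** *Let $1/\lambda\le r\le1$. Suppose that $|\nabla A|\le L$ and $\operatorname{osc}_A(t)\le L(t/r)^\alpha$, where $L$ is arbitrary. Then, for some $c=c(d,\alpha)>0$ and uniformly in $r$,*
$$D(A,\lambda)\lesssim(\lambda/r)^{1/2}\min\{1/r,\lambda r\}^{-c}.$$

Let $2^J\le R<2^{J+1}$. Split $U$ into the sets
$$F_0=U\cap H_0,\qquad F_j=U\cap H_j\setminus H_{j-1}\ \ (1\le j\le J),\qquad F_{J+1}=U\setminus H_J.$$
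Then $|F_j|\lesssim2^{-jsp}$. Put $D_j=D(A_j,R)$ for $j\le J$, and $D_{J+1}=D(A,R)$. For $p\ge2$, Hölder's inequality and (2.2) give
$$II\lesssim\sum_{j=0}^{J+1}D_j^{1/2}\|\beta\|_{L^2(F_j)}\lesssim R^{-s}\sum_{j=0}^{J+1}D_j^{1/2}\,2^{-js(\frac p2-1)}.\tag{2.8}$$
Since $\beta$ is bounded, for every $p$ we also have
$$II^2\lesssim D(A,R)\|\beta\|_{L^2(U)}^2\lesssim D(A,R)\,R^{-\gamma}.\tag{2.9}$$

*The $C^1$ case.* Proposition 2.2 gives $D(A,R)\lesssim R^{\frac12+CL}$, with $C=C(d)$. Choose the charts so that $CL<\varepsilon$. Since $I\lesssim1$, the first inequality in (2.9) gives the first assertion of Theorem 1.2, and the second gives (1.1). If $\gamma>\frac12$, a small $\varepsilon$ is absorbed by the term $R^{-d-1}$.

If $p>2$, then (2.5) and Proposition 2.2 give $D_j\lesssim R^{1/2}2^{CLj}$. Choose the charts so that $CL<s(p-2)$. The sum in (2.8) is then geometric, and $II\lesssim R^{\frac14-s}$. This proves Theorem 1.2.

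*The Lipschitz case.* If $p<2$, then (2.9) and $D(A,R)\lesssim R$ give $II^2\lesssim R^{1-sp}$. If $p\ge2$, use Proposition 2.3 with $r=2^{-j}$ for $j\le J$, and $D_{J+1}\lesssim R$. Then (2.8) gives
$$II\lesssim\sum_{j=0}^{J+1}R^{\frac14-s}\,2^{j(\frac14+s-\frac{sp}2)}\min\{2^j,R2^{-j}\}^{-c/2}\lesssim R^{\frac14-s}+R^{\frac{1-sp}2}.$$
The gain $c>0$ is what avoids a logarithm at the corner $s=\frac14$, $p=4$. Together with (2.7), this proves (1.2) for $d\ge3$.

### The plane

For $d=2$, the $TT^*$ kernel of the map $f\mapsto u(X)$ is $O(R^{1/2}|y-y'|^{-1/2})$. The Hardy–Littlewood–Sobolev inequality gives
$$\|u(X)\|_4\lesssim R^{1/4}.\tag{2.10}$$
Hence
$$II^2\lesssim R^{1/2}\|\beta\|_{L^{4/3}(U)}^2\lesssim R^{\frac12-2s}+R^{\frac{1-3\mu}2},$$
and $\frac{1-3\mu}2\le\kappa$. It remains to prove $I^2\lesssim R^\kappa$.

For a dyadic interval $Q$ with $|Q|\le1$, let $\beta_Q$ be the mean oscillation of $a$ on $3Q$. Since $\beta_Q\lesssim\beta_{2|Q|}(y)$ for $y\in Q$, (2.2) gives
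$$\sum_Q\beta_Q^p|Q|^{1-\mu}<\infty.$$
Call $Q$ *stopping* if $|Q|=1$ or the average of $|a-a_0|$ on $3Q$ exceeds $3\delta$. Every Lebesgue point of $a$ in $G$ lies in a smallest stopping interval. Let $G_P$ be the set of such points for which this interval is $P$.

Let $y,y'\in G_P$ lie in the same half of $P$. The smallest dyadic $Q\ni y$ with $|Q|\ge|y-y'|$ is not stopping, and $y'\in3Q$. So the slope of the chord differs from $a_0$ by at most $18\delta$. Thus $G_P$ is a union of two flat sets, and (2.6) gives
$$\int_{G_P}|u(X)|\,dy\lesssim|G_P|^{1/2}.\tag{2.11}$$

Suppose that $|P|<1$ and $m=|G_P|>0$. Let $\mathcal T_P$ be the family of dyadic $Q\subset P$ that meet $G_P$, and let $\mathcal E_P=\sum_{Q\in\mathcal T_P}\beta_Q^p|Q|^{1-\mu}$. For $y\in G_P$, telescoping the means of $a$ from $3P$ down to $y$ gives $\sum_{y\in Q\subset P}\beta_Q\gtrsim\delta$. Integrate this over $G_P$ and apply Hölder's inequality for each dyadic length $\ell$:
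$$m\lesssim\sum_{Q\in\mathcal T_P}\beta_Q|Q\cap G_P|\le\sum_\ell m^{1-\frac1p}\big(\min\{\ell,m\}\,\ell^{\mu-1}\mathcal E_P\big)^{\frac1p}\lesssim m^{1-\frac{1-\mu}p}\mathcal E_P^{\frac1p}.$$
So $m^{1-\mu}\lesssim\mathcal E_P$. The families $\mathcal T_P$ are disjoint, because $P$ is the smallest stopping interval containing any given member of $\mathcal T_P$. Only finitely many $P$ of length $1$ meet $U$. Therefore
$$\sum_P|G_P|^{1-\mu}\lesssim1.$$

By (2.11), the sets with $|G_P|\ge m_0$ contribute $O(m_0^{\mu-1/2})$ to $I$. The others have total measure $O(m_0^\mu)$, so by (2.10) they contribute $O(R^{1/4}m_0^{3\mu/4})$. Taking $m_0=R^{-1/(2-\mu)}$ gives $I^2\lesssim R^\kappa$. ∎

## Proof of the trace estimates

Two reductions will be used. Multiplying $v$ by the translates $\eta(\cdot-k)$, $k\in\mathbb Z^d$, shows that it suffices to estimate the trace on the part of the graph in a unit ball. In polar coordinates, a function $v\in\mathcal V_\lambda$ is an integral of waves of frequencies $\lambda+O(1)$, with total weight $O(\|v\|_2)$. So estimates for waves, such as Lemma 2.1, pass to $\mathcal V_\lambda$. Bounded $\lambda$ is covered by $D(A,\lambda)\lesssim\lambda$.

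### An oscillatory integral operator

The operator below, and the idea of expressing the error terms through the operator itself, appear in [IMM26]. There the errors are absorbed into the left side. The new point is that the error at a given scale involves only the operator localized to that scale.

**Lemma 3.1.** *Let $m\geq1$, $C_1\geq1$ and $\lambda\geq1$. Let $P,Q\in C^1(\mathbb R^m)$ satisfy $|P(0)|,|Q(0)|\le1$ and $|\nabla P|,|\nabla Q|\le\delta_0$, where $\delta_0=\delta_0(m,C_1)$ is small. Put*
$$X=(x,P(x)),\qquad Y=(y,Q(y)),\qquad\Phi(Z)=\sqrt{1+|Z|^2}.$$
*Then the operator with kernel $e^{i\lambda\Phi(X-Y)}$ on $|x|,|y|\le C_1$ has $L^2$ norm $O(\lambda^{-m/2}\mathcal K_Q(\lambda))$. The constant in $\mathcal K_Q$ depends only on $m$ and $C_1$.*

*Proof.* Let $w=\chi^{2m+1}$, where $\chi\in C_c^\infty$, $0\le\chi\le1$, and $\chi=1$ for $|y|\le C_1$. It suffices to treat the operator $T$ with kernel $e^{i\lambda\Phi(X-Y)}w(y)^{1/2}$, $|x|\le C_1$. Put
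$$r_j=2^j/\lambda,\qquad\epsilon_j=2^{-j/2}+\operatorname{osc}_Q(2^{-j}),\qquad M_j=\sup_\Delta\|\chi_\Delta T\|^2,$$
where $\Delta$ runs over the cubes of side $r_j$. Clearly $M_0\lesssim\lambda^{-m}$ and $M_{j+1}\le2^mM_j$.

Write $X'=(x',P(x'))$. The kernel of $TT^*$ is
$$K(x,x')=\int e^{i\lambda\varphi}w\,dy,\qquad\varphi=\Phi(X-Y)-\Phi(X'-Y).$$
A smooth dyadic partition in $x-x'$ gives $K=\sum_{j\geq0}K_j$. Here $K_0$ is supported in $|x-x'|\le2r_0$, and $K_j$, $j\geq1$, in $r_j/2\le|x-x'|\le2r_j$. Only $r_j\lesssim1$ occurs. We claim that
$$\|K_j\|\lesssim\epsilon_jM_j+2^{-j}\lambda^{-m}.\tag{3.1}$$

For $j=0$ this is Schur's test. For $j\ge1$, write $(X-X')/r_j=(z,\zeta)$, so that $\frac12\le|z|\le2$ and $|\zeta|\le2\delta_0$. Then $\lambda z\cdot\nabla_y\varphi=-2^jq$, where
$$q=(z,z\cdot\nabla Q(y))\cdot\Lambda(z,\zeta),\qquad\Lambda=\int_0^1\Phi''\big(X'-Y+t(X-X')\big)dt.$$
Define $q_j$ by the same formula, with the explicit factor $\nabla Q$ replaced by its mollification at scale $2^{-j}$. The matrix $\Lambda$ is uniformly positive definite. So, for small $\delta_0$, we have $q_j\gtrsim1$ whenever $|\zeta|\le4\delta_0$. Moreover
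$$|q-q_j|+2^{-j}|\nabla_yq_j|\lesssim\epsilon_j.$$
One integration by parts gives
$$K(x,x')=\int e^{i\lambda\varphi}\Big[\frac{q_j-q}{q_j}\,w-i2^{-j}z\cdot\nabla_y\frac w{q_j}\Big]dy.$$

Where $\chi<2^{-j/2}$ we have $|\nabla w|\lesssim2^{-jm}$. By Schur's test, this part of the term containing $\nabla w$ contributes $O(2^{-j}\lambda^{-m})$ to $\|K_j\|$. Elsewhere $|\nabla w|\lesssim2^{j/2}w$.

After inserting a smooth cutoff in $\zeta$, the rest of $K_j$ therefore has the form
$$\int e^{i\lambda\varphi}\mathcal A(X,X',y)\,w(y)\,dy,\qquad|\partial^\nu_{X,X'}\mathcal A|\lesssim\epsilon_jr_j^{-|\nu|},$$
where $X,X'$ are regarded as free variables in $\mathbb R^{m+1}$. Restrict $x,x'$ to cubes $\Delta,\Delta'$ of side $r_j$, and expand $\mathcal A$ in a Fourier series in $(X,X')$ at scale $r_j$. Up to unimodular factors in $x$ and in $x'$, each term is an operator $\chi_\Delta T\,c_l(y)\,T^*\chi_{\Delta'}$, and $\sum_l\|c_l\|_\infty\lesssim\epsilon_j$. So this block has norm $O(\epsilon_jM_j)$. Each cube of a grid interacts with boundedly many others, which proves (3.1).

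On a cube of side $r_k$, only the $K_j$ with $j\le k+m+1$ are present. Also $M_j\lesssim M_{\max\{j-m-2,0\}}$, and $\epsilon_j$ decreases. Hence
$$M_k\le C\lambda^{-m}+C\sum_{j<k}\epsilon_jM_j.$$
By induction, $M_k\le C\lambda^{-m}\prod_{j<k}(1+C\epsilon_j)$. Taking the least $k$ with $r_k\ge2C_1$ proves the lemma. ∎

### Graphs of small slope

We prove Proposition 2.2 by slicing, as in [IMM26]. It suffices to bound, on a unit ball of $\mathbb R^{d-1}$, the operator with kernel
$$\lambda^{d-1}\int_{S^{d-1}}e^{-i\lambda(X(y)-X(y'))\cdot\omega}d\omega.$$
For $|Z|\ge1$ one has ([St93], Chapter VIII)
$$\int_{S^{d-1}}e^{-iZ\cdot\omega}d\omega=\sum_\pm e^{\pm i|Z|}c_\pm(|Z|),\qquad|c_\pm^{(k)}(t)|\lesssim t^{-\frac{d-1}2-k}.$$

Using a smooth partition of unity, homogeneous of degree zero in $y-y'$, and relabeling the coordinates, we may assume that $|y-y'|\le C_d|y_1-y_1'|$ on the support of the kernel. Fix $y_1\neq y_1'$ and put $\tau=|y_1-y_1'|\le2$. Consider the operator in the remaining $m=d-2$ variables.

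If $\lambda\tau<1$, Schur's test bounds its norm by $C\lambda^{d-1}\tau^{d-2}\lesssim(\lambda/\tau)^{1/2}$.

If $\lambda\tau\ge1$, localize both variables to cubes of side $\tau$ within $O(\tau)$ of a point $x_0$, and rescale by $\tau$. The phase becomes $\pm\lambda\tau\,\Phi(X-Y)$, with
$$P(x)=\frac{A(y_1,x_0+\tau x)-A(y_1',x_0)}\tau,\qquad Q(x)=\frac{A(y_1',x_0+\tau x)-A(y_1',x_0)}\tau.$$
The amplitude is $\lambda^{d-1}(\lambda\tau)^{-(d-1)/2}$ times a function of $X-Y$ with uniformly bounded derivatives. A Fourier series removes this function. Since $\operatorname{osc}_Q\le2\operatorname{osc}_A$, Lemma 3.1 bounds the norm by a constant times
$$\lambda^{d-1}\tau^{d-2}(\lambda\tau)^{-\frac{d-1}2-\frac{d-2}2}\mathcal K_A(\lambda)=(\lambda/\tau)^{1/2}\mathcal K_A(\lambda),$$
after enlarging the constant in $\mathcal K_A$. As $\tau^{-1/2}$ is integrable on $[0,2]$, Young's inequality in $y_1$ completes the proof. ∎

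### Graphs of arbitrary slope

We prove Proposition 2.3. Let $N=N(d,\alpha)$ be large and let $K=\min\{1/r,(\lambda r)^{1/N}\}$. Put $\rho=Kr\le1$ and $A_\rho(y)=\rho^{-1}A(\rho y)$. Dilation gives
$$D(A,\lambda)\le\rho^{-1}D(A_\rho,\lambda\rho).$$
Since $\rho^{-1}(\lambda\rho)^{1/2}K^{1/4}=(\lambda/r)^{1/2}K^{-1/4}$, it suffices to prove
$$D(A,\lambda)\lesssim\lambda^{1/2}K^{1/4}\qquad\text{when }r=1/K,\ \lambda\ge K^N.\tag{3.2}$$
We may assume that $K$ exceeds a large constant: otherwise either $\lambda$ is bounded or $K$ can be increased.

Let $\Sigma$ be the graph of $A$, with normal $n$. Put $N'=2+1/\alpha$. On sets of diameter $K^{-N'}$, both $\nabla A$ and $n$ vary by at most $1/K$.

Partition the sphere into cells $\tau$ of diameter at most $1/K$, containing points $\omega_\tau$ with mutual distances $\gtrsim1/K$. Write $v=\sum v_\tau$ according to the direction of the frequency. Cover the part of $\Sigma$ in a unit ball by grid cubes $q$ of side $\ell=K/\lambda$, and pick $x_q\in\Sigma\cap q$. Write $\tau\sim q$ if $|n(x_q)\cdot\omega_\tau|\le10/K$.

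*Transversal cells.* Fix $\tau$. If $\tau\not\sim q$, then $|n\cdot\omega_\tau|\ge9/K$ on $\Sigma\cap q$. In a ball of diameter $K^{-N'}$ containing such a point, all chord directions of $\Sigma$ are at distance at least $1/K$ from $\tau$. Apply Lemma 2.1 in each of $O(K^{dN'})$ balls, and then the Cauchy–Schwarz inequality in $\tau$. For large $N$ this gives
$$\sum_q\int_{\Sigma\cap q}\Big|\sum_{\tau\not\sim q}v_\tau\Big|^2d\sigma\lesssim K^{dN'+3d}\|v\|_2^2\le\lambda^{1/2}\|v\|_2^2.$$

*Tangential cells.* These are almost orthogonal on $\Sigma$, much as in the coplanar case of [BG11]. Let $\eta_q=\eta((\cdot-x_q)/\ell)$. The spectra of the functions $\eta_qv_\tau$, $\tau\sim q$, have bounded overlap and lie in a slab $|\xi\cdot n(x_q)|\lesssim1/\ell$. The set $\Sigma\cap q$ lies in a graph of small slope over $n(x_q)^\perp$. Bernstein's inequality on lines parallel to $n(x_q)$, followed by Plancherel's theorem, gives
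$$\int_{\Sigma\cap q}\Big|\sum_{\tau\sim q}v_\tau\Big|^2d\sigma\lesssim\ell^{-1}\sum_{\tau\sim q}\|\eta_qv_\tau\|_2^2.$$
Let $\Sigma_\tau=\{x\in\Sigma:|n(x)\cdot\omega_\tau|\le11/K\}$. If $\tau\sim q$, this set contains all points of $\Sigma$ within $\ell$ of $x_q$. Hence
$$\ell^{-1}\sum_{q:\,\tau\sim q}|\eta_q(x)|^2\lesssim\int_{\Sigma_\tau}\ell^{-d}(1+|x-x'|/\ell)^{-d-1}d\sigma(x').$$
Translating $v_\tau$ does not change its spectrum. So (3.2) follows once we prove
$$\int_{\Sigma_\tau}|v_\tau|^2d\sigma\lesssim\lambda^{1/2}K^{1/4}\|v_\tau\|_2^2.\tag{3.3}$$

*Localization to slabs.* Fix a small $\delta_1=\delta_1(d,L)$. Let $r'=c_1/K$, with $c_1\le1$ so small that $\operatorname{osc}_A(t)\le\delta_1(t/r')^\alpha$. On $\Sigma_\tau$ the normal is within $\delta_1$ of one of boundedly many unit vectors $e\perp\omega_\tau$. Fix one of them.

Multiply $v_\tau$ by $\eta_1((x\cdot e-h)/(\delta_1r'))$, $h\in\delta_1r'\mathbb Z$, where $\eta_1$ is a one-dimensional version of $\eta$. This moves the spectrum by $O(K)$ in the direction $e$. On the spectrum $|\xi\cdot e|\lesssim\lambda/K$, and $K^2\le\lambda$, so $|\xi|^2$ changes by $O(\lambda)$. The products thus remain in $\mathcal V_\lambda$, and their squared norms sum to $O(\|v_\tau\|_2^2)$.

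It is therefore enough to prove the trace bound $\lambda^{1/2}K^{1/4}$ for $\mathcal V_\lambda$ on each set
$$S=\{x\in\Sigma:\ |n(x)-e|\le\delta_1,\ |x\cdot e-h|\le\delta_1r'\}.$$

*Gluing.* Take a maximal $r'$-separated subset of $S$ and split it into boundedly many $10r'$-separated families. Let $\{x_k\}$ be one family. The projections $z_k$ of these points to $e^\perp$ are $9r'$-separated.

Near $x_k$, the surface $\Sigma$ is the graph over the disc $\{z\in e^\perp:|z-z_k|\le3r'\}$ of a function $h_k$ with
$$|h_k-h|\le C\delta_1r',\qquad|\nabla h_k|\le C\delta_1,\qquad\operatorname{osc}_{h_k}(t)\le C\delta_1(t/r')^\alpha,$$
where $C=C(d,L)$. Let $\zeta_k$ be a standard cutoff, equal to $1$ within $r'$ of $z_k$ and supported within $2r'$. The graph of
$$F=h+\sum_k\zeta_k(h_k-h)$$
contains all points of $\Sigma$ within $r'$ of some $x_k$. It satisfies $|\nabla F|\le C\delta_1$ and $\operatorname{osc}_F(t)\le C\delta_1\min\{1,(t/r')^\alpha\}$.

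For small $\delta_1$, Proposition 2.2 gives $D(F,\lambda)\lesssim\lambda^{1/2}K^{C\delta_1}\le\lambda^{1/2}K^{1/4}$. This proves (3.3) and the proposition. ∎

## Proof of the lower bound in Theorem 1.3

### One staircase

Start with a smooth bounded domain that is given by $x_d<y_1$ in a large chart, where $y=x'$. The unit vector $\omega_0=(1,0,\dots,0,1)/\sqrt2$ is tangent to this flat piece. We cut steps perpendicular to $\omega_0$ into it.

Take $\varphi,\zeta\in C_c^\infty((-1,1)^{d-1})$ with $0\le\zeta\le1$, $\zeta\not\equiv0$, and $\varphi(y)=-2y_1$ on the support of $\zeta$. Let $\Pi=\prod_{i=1}^{d-1}[0,\ell_i]$, where $r\le\ell_i\le1$. Let $R$ be the least number such that $R\ge\ell_1/r^2$ and $4\sqrt2Rr\in2\pi\mathbb Z$. Then $R\approx\ell_1/r^2$. With $k$ ranging over $\Pi\cap4r\mathbb Z^{d-1}$, put
$$A(y)=y_1+r\sum_k\varphi\Big(\frac{y-k}r\Big),\qquad W(y)=\frac1R\sum_k\zeta\Big(\frac{y-k}r\Big).$$
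Let $B_\pm$ be the domains obtained by replacing the flat piece with the graphs of $A\pm W$.

The gradient of $A\pm W-y_1$ is bounded, has derivatives $O(1/r)$, and is supported on a set of measure $O(|\Pi|)$. Hence
$$[\nabla(A\pm W-y_1)]_{W^{s,p}}^p\lesssim|\Pi|\,r^{-sp}.\tag{4.1}$$

With $X(y)=(y,A(y))$, we have
$$\widehat\chi_{B_+}(\xi)-\widehat\chi_{B_-}(\xi)=\int e^{-i\xi\cdot X(y)}\,\frac{2\sin(\xi_dW(y))}{\xi_d}\,dy.\tag{4.2}$$
For $|\xi|=R$ the last factor is at least $W(y)$. On the support of the $k$-th term of $W$ we have $R\omega_0\cdot X=\sqrt2Rk_1\in2\pi\mathbb Z$.

Let $\omega_1$ be the unit normal of the flat piece. On the support of $W$, the coordinates of $X$ in the orthonormal basis $\omega_0,e_2,\dots,e_{d-1},\omega_1$ are $O(\ell_1),\dots,O(\ell_{d-1}),O(r)$. Consider the unit vectors $\omega$ near $\omega_0$ with
$$|\omega\cdot e_i|\le\frac c{R\ell_i}\quad(2\le i\le d-1),\qquad|\omega\cdot\omega_1|\le\frac c{Rr}.$$
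They satisfy $1-\omega\cdot\omega_0\lesssim c^2(Rr)^{-2}\le c^2/(R\ell_1)$. For small $c$, the phase in (4.2) at $\xi=R\omega$ is therefore within $1$ of $2\pi\mathbb Z$. So (4.2) has modulus $\gtrsim|\Pi|/R$ on a set of directions of measure $\approx R^{1-d}\ell_1/(r|\Pi|)$. By the triangle inequality,
$$\max_\pm R^{d+1}E_{B_\pm}(R)\gtrsim|\Pi|\,\ell_1/r.\tag{4.3}$$

Since $\kappa>0$, we have $sp<1$. Given $\epsilon>0$ and a sufficiently small $r$, we can thus choose $|\Pi|=\epsilon r^{sp}$, which makes (4.1) of size $O(\epsilon)$.

- If $d\ge3$, take $\ell_2=\epsilon r^{sp}$ and the other sides equal to $1$. Then $R\approx r^{-2}$, and the right side of (4.3) is $\approx\epsilon R^{\kappa/2}$.
- If $d=2$, take $\ell_1=\epsilon r^{sp}$. Then $R\approx\epsilon r^{sp-2}$, and the right side of (4.3) is $\epsilon^2r^{2sp-1}\geq c_\epsilon R^\kappa$.

### One domain

As in [IMM26], we superpose perturbations with disjoint supports. At stage $i$, take $\epsilon=2^{-ip}$ and a very small $r_i$. Translate the box along its short side so that the perturbation is disjoint from the earlier ones. This is possible inside the chart because the short sides are summable.

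The modulus of (4.2) is unaffected by the translation and by the earlier stages. So we can choose the sign at stage $i$ for which (4.3) holds at the corresponding radius $R_i$.

The limiting graph is Lipschitz, and it is of class $W^{1+s,p}$ by (4.1). The stages after the $i$-th change $\widehat\chi_B$ uniformly by $O(\sum_{j>i}r_j)$. If the $r_i$ decrease fast enough, the lower bound at $R_i$ survives up to a constant, and the factors depending on $\epsilon$ are $R_i^{-o(1)}$. This proves (1.3), and completes the proofs of Theorem 1.3 and Theorem 1.1. ∎
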